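\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\convlaw}{\overset{d}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\title{A short proof of the limit theorems for anisotropic functionals
of Gaussian fields with Gneiting covariance function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

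\begin{abstract}
Leonenko, Maini, Nourdin and Pistolato obtained two central limit theorems and a Rosenblatt limit theorem for additive functionals of Gaussian fields with Gneiting covariance, observed on anisotropically growing domains. We give a short proof of all three, variance asymptotics included. We rescale the domain to a fixed set and divide the covariance by its $L^R$ norm, where $R$ is the Hermite rank. In every Gaussian regime the resulting kernel tends to zero almost everywhere, and this alone implies asymptotic normality. In the Rosenblatt regime it converges in $L^2$ by dominated convergence. Neither Potter bounds nor decompositions of the domain are needed.
\end{abstract}

\section{Introduction}

Space-time data are often modelled by a Gaussian field on a product $\R^{d_1}\times\R^{d_2}$, observed on a window whose two sides have very different sizes. The class introduced by Gneiting \cite{Gne02} is a standard source of covariance functions in which space and time interact.

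Let $d=d_1+d_2$ with $d_1,d_2\ge1$. Let $B=(B_x)_{x\in\R^d}$ be a continuous stationary Gaussian field with mean zero, variance one and covariance $C(x)=\E[B_xB_0]$. Fix a function $\varphi$ with $\E[\varphi(B_0)^2]<\infty$ and Hermite rank $R\ge2$, so that
\[
\varphi=a_0+\sum_{q\ge R}a_qH_q,\qquad a_R\ne0,\qquad \sum_q q!\,a_q^2<\infty,
\]
where $H_q$ is the $q$th Hermite polynomial. Given convex bodies $D_i\subset\R^{d_i}$ and scales $t_i=t_i(t)\to\infty$, $i=1,2$, put
\[
D=D_1\times D_2,\qquad W_t=t_1D_1\times t_2D_2,\qquad Y(t)=\int_{W_t}\varphi(B_x)\,dx .
\]
The problem is to find the limit in law of $\widetilde Y(t)=(Y(t)-\E Y(t))/\sqrt{\Var Y(t)}$.

For a single scale this question goes back to \cite{Taq75,DM79,BM83}. Several scales and a separable covariance are treated in \cite{pdom}. The Gneiting case is the subject of the recent paper \cite{LMNP} by Leonenko, Maini, Nourdin and Pistolato.

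\subsection*{Main contribution}

We reprove the three main results of that paper, \cite[Theorems 1.1--1.3]{LMNP}, without using any of its intermediate statements. The argument is simpler in three ways.
\begin{itemize}
\item[(i)] One pointwise criterion (Proposition \ref{prop:clt}) replaces the three separate estimates of fourfold integrals made in the Gaussian regimes. To apply it, one only compares a value of the covariance with the variance.
\item[(ii)] All four variance asymptotics come from one conditioning argument (Lemma \ref{lem:factor}).
\item[(iii)] The Rosenblatt limit follows from a bound on the covariance that holds on the whole space. This removes the Potter bounds, the partitions of the domain with their remainder terms, and the appendix on cyclic integrals.
\end{itemize}
The proof also shows that the regular variation of $C_2$ assumed in \cite[Theorem 1.1]{LMNP} is unnecessary. As in \cite{LMNP}, the external tools are the fourth moment theorem and the cumulant formula in the second Wiener chaos.

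\subsection*{Related results}

The theorems below are due to \cite{LMNP}, and several ingredients of our proof are classical. The bound of a contraction by a product of three integrals comes from the modern proof of the Breuer--Major theorem \cite{NPP}, \cite[Chapter 7]{NP}, and is used in \cite{LMNP} too. The covering step in Proposition \ref{prop:clt} is a form of the doubling property of non-negative positive definite functions \cite{GT}; see \cite{MN} for such comparisons in the present context. Reduction to the lowest chaos goes back to \cite{Taq75}, and appears for Gneiting covariances in \cite{LRM}. Comparisons between Gneiting and separable covariances occur in \cite{pdom}.

Rosenblatt limits are derived from traces of covariance operators in \cite{LRMT}. In \cite{RM} this is done for space-time fields, with asymptotic separability and a domination condition taken as hypotheses. For fields on the sphere generated by neural networks, \cite{DMM} shows that the limit of the rescaled covariance decides between Gaussian and non-Gaussian fluctuations. What we add is the almost everywhere form of the Gaussian criterion, and the observation that, with it, monotonicity of the two Gneiting factors settles each regime in a few lines.

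\subsection*{Some notation}

We write $|A|$ for Lebesgue measure, $\|x\|$ for the Euclidean norm, and $\|\cdot\|_p$ for the $L^p$ norm on the whole space. The relation $f\lesssim g$ means $f\le Mg$ with $M$ independent of $t$, and $f\sim g$ means $f/g\to1$. A tilde over a random variable denotes its standardization.

\subsection{Setting and main results}

The two standing assumptions are those of \cite{LMNP}.

\begin{assumption}[Gneiting type]\label{ass:G}
There are radial functions $C_i(x_i)=c_i(\|x_i\|)$ on $\R^{d_i}$ such that
\[
C(x_1,x_2)=C_2(x_2)\,C_1\big(x_1\,C_2(x_2)^{1/d_1}\big).
\]
Here $c_1$ is completely monotone, $c_2>0$, and the derivative of $1/c_2$ is completely monotone.
\end{assumption}

\begin{assumption}[Rate]\label{ass:rate}
$t_1\,c_2(t_2)^{1/d_1}\to\infty$ as $t\to\infty$.
\end{assumption}

We normalize $c_1(0)=c_2(0)=1$. This costs nothing: with $b=c_2(0)$, replacing $c_2$ by $c_2/b$ and $c_1(r)$ by $b\,c_1(b^{1/d_1}r)$ leaves $C$ unchanged. Then $c_1$ and $c_2$ are non-increasing, with values in $(0,1]$. Since $1/c_2$ is positive and concave, $c_2(Mr)\ge c_2(r)/M$ for $M\ge1$, and hence
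\begin{equation}\label{eq:rate}
t_1\,c_2(Mt_2)^{1/d_1}\longrightarrow\infty\qquad\text{for every }M>0 .
\end{equation}
Complete monotonicity will not be used again. The substitution $x_1\mapsto x_1C_2(x_2)^{1/d_1}$ gives $\|C\|_R^R=\|C_1\|_R^R\,\|C_2\|_{R-1}^{R-1}$, so
\begin{equation}\label{eq:LR}
C\in L^R(\R^d)\iff C_1\in L^R(\R^{d_1})\ \text{ and }\ C_2\in L^{R-1}(\R^{d_2}).
\end{equation}
We call $C_i$ \emph{asymptotically power-law} with exponent $-\rho_i<0$ if $c_i(r)\sim L_ir^{-\rho_i}$ as $r\to\infty$, for a constant $L_i>0$. When $C_1$ has this property we write
\[
\theta=1-\rho_1/d_1 .
\]
Assumptions \ref{ass:G} and \ref{ass:rate} are in force throughout.

\begin{theorem}\label{thm:1}
If $C_1\in L^R(\R^{d_1})$, then $\widetilde Y(t)\convlaw\mathcal N(0,1)$. Moreover:
\begin{itemize}
\item[(i)] if $C_2\in L^{R-1}(\R^{d_2})$, that is, if $C\in L^R(\R^d)$, then
\[
\Var Y(t)\sim\ell\,t_1^{d_1}t_2^{d_2},\qquad
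\ell=|D_1||D_2|\sum_{q\ge R}q!\,a_q^2\,\|C_1\|_q^q\,\|C_2\|_{q-1}^{q-1};
\]
\item[(ii)] if $C_2\notin L^{R-1}(\R^{d_2})$, then for some $\ell'>0$,
\[
\Var Y(t)\sim\ell'\,t_1^{d_1}\int_{(t_2D_2)^2}C_2(x-y)^{R-1}\,dx\,dy .
\]
\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{LMNP} the rate in (ii) is printed as $t_1^{d_1}t_2^{2d_2}\int_{t_2D_2}C_2^R$. This is a misprint. For $C_2\equiv1$ it would give a factor $t_2^{3d_2}$, although $Y(t)$ is then $t_2^{d_2}$ times a variable that does not involve $t_2$. The rate stated above is the one used in the proof in \cite{LMNP}, and it agrees with Section 3.2 and Figure 1 there.
\end{remark}

\begin{theorem}\label{thm:2}
Let $C_1$ be asymptotically power-law with $R\rho_1<d_1$, and let $C_2\in L^{R\theta}(\R^{d_2})$. Then $\widetilde Y(t)\convlaw\mathcal N(0,1)$, and $\Var Y(t)\sim\ell''\,t_1^{2d_1-R\rho_1}t_2^{d_2}$ for some $\ell''>0$.
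\end{theorem}

\begin{theorem}\label{thm:3}
Let $R=2$. Let $C_1$ and $C_2$ be asymptotically power-law with $2\rho_1<d_1$ and $\rho_2<\frac{d_1d_2}{2(d_1-\rho_1)}$, and put $\beta=\theta\rho_2$. Then
\[
\widetilde Y(t)\convlaw\sgn(a_2)\,H^{\rho_1,\beta}_{2,D},
\]
where $H^{\rho_1,\beta}_{2,D}$ is the $2$-domain Rosenblatt variable of Section \ref{sec:ros}. Moreover, for some $\ell'''>0$, we have $\Var Y(t)\sim\ell'''\,t_1^{2d_1-2\rho_1}t_2^{2d_2-2\beta}$.
\end{theorem}

\subsubsection{Overview of the proof}

Let $Z=(Z_1,Z_2)$ be the difference of two independent uniform points of $D$. Define
\begin{equation}\label{eq:K}
K_t(z)=C(t_1z_1,t_2z_2),\qquad m_q=m_q(t)=\E\big[K_t(Z)^q\big].
\end{equation}
The variance of $Y(t)$ is a linear combination of the $m_q$, which we compute by conditioning on $Z_2$. The limit law is read from the normalized kernel $K_t/m_R^{1/R}$. In Theorems \ref{thm:1} and \ref{thm:2} this kernel tends to zero almost everywhere. Being bounded in $L^R$, it then tends to zero in $L^r$ for all $r<R$, and so all contractions vanish. In Theorem \ref{thm:3} it converges in $L^2$ to a multiple of $\|z_1\|^{-\rho_1}\|z_2\|^{-\beta}$, and so all cumulants converge.

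\subsection{Plan of the paper}

Section \ref{sec:prelim} recalls the facts on Wiener chaos that we need and proves an elementary lemma on a single block. Section \ref{sec:var} computes the $m_q$, and Section \ref{sec:lt} proves the three theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Chaotic decompositions and the fourth moment theorem}

We follow the notation of \cite{NP}. Write $B_x=X(e_x)$, where $X$ is an isonormal process over a separable Hilbert space $\mathcal H$ and $\langle e_x,e_y\rangle=C(x-y)$. Let $I_q$ be the $q$th multiple integral. With $u_x=e_{(t_1x_1,t_2x_2)}$ we have
\[
Y(t)-\E Y(t)=|W_t|\sum_{q\ge R}a_qI_q(f_{t,q}),\qquad f_{t,q}=\frac1{|D|}\int_Du_x^{\otimes q}\,dx .
\]
Since $\langle u_x,u_y\rangle=K_t(x-y)\in(0,1]$, we get $\|f_{t,q}\|^2=m_q$ and
\begin{equation}\label{eq:var}
\Var Y(t)=|W_t|^2\sum_{q\ge R}q!\,a_q^2\,m_q,\qquad m_R\ge m_{R+1}\ge\dots>0 .
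\end{equation}
For $1\le p<q$, the $p$th contraction satisfies
\begin{equation}\label{eq:contr}
\|f_{t,q}\otimes_pf_{t,q}\|^2=\frac1{|D|^4}\int_{D^4}K_t(x-y)^pK_t(y-z)^{q-p}K_t(z-w)^pK_t(w-x)^{q-p}\,dx\,dy\,dz\,dw .
\end{equation}
We use the fourth moment theorem \cite{NuP,PT} in its version for infinite expansions.

\begin{theorem}[{\cite[Theorem 6.3.1]{NP}}]\label{thm:fmt}
Let $F_n=\sum_{q\ge2}I_q(h_{n,q})$, with symmetric kernels $h_{n,q}$, have variance one. Suppose that $\sum_q\sup_nq!\|h_{n,q}\|^2<\infty$, and that $\|h_{n,q}\otimes_ph_{n,q}\|\to0$ whenever $1\le p<q$. Then $F_n\convlaw\mathcal N(0,1)$.
\end{theorem}

The statement in \cite{NP} also asks that each $q!\|h_{n,q}\|^2$ converge. By a diagonal argument this holds along a subsequence of any given subsequence, and the limits sum to $1$ by dominated convergence. The version above follows.

\subsection{Rosenblatt distributions}\label{sec:ros}

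View a symmetric $f\in\mathcal H^{\otimes2}$ as a Hilbert--Schmidt operator with eigenvalues $\mu_j$. By \cite[Proposition 2.7.13]{NP}, the law of $I_2(f)$ is determined by its moments, and its $k$th cumulant is $2^{k-1}(k-1)!\sum_j\mu_j^k$ for $k\ge2$. Suppose that $f=TT^*$ for a bounded operator $T:L^2(D)\to\mathcal H$. Then $f$ and $S=T^*T$ have the same non-zero eigenvalues, so the standardization of $I_2(f)$ has cumulants
\begin{equation}\label{eq:cum}
\chi_k(S)=2^{k/2-1}(k-1)!\,\frac{\Tr(S^k)}{\|S\|_{\rm HS}^k},\qquad k\ge2 .
\end{equation}
These do not change when $S$ is multiplied by a positive constant. We apply this twice, writing $S_F$ for the operator on $L^2(D)$ with kernel $F(x-y)$.

First take $Th=\int_Dh(x)u_x\,dx$. Then $TT^*=|D|f_{t,2}$ and $T^*T=S_{K_t}$. Hence the standardization of $I_2(f_{t,2})$ has cumulants $\chi_k(S_{K_t})$.

Next let $0<\alpha<d_1/2$ and $0<\beta<d_2/2$, and put
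\[
\kappa(z)=\|z_1\|^{-\alpha}\|z_2\|^{-\beta},\qquad \nu(d\xi)=\|\xi_1\|^{\alpha-d_1}\|\xi_2\|^{\beta-d_2}\,d\xi .
\]
Note that $\kappa$ is locally square integrable. The \emph{$2$-domain Rosenblatt variable} $H^{\alpha,\beta}_{2,D}$ of \cite{pdom} is the standardized double integral of $f(\xi,\xi')=\int_De^{i\langle x,\xi+\xi'\rangle}dx$, over the real Hilbert space of Hermitian functions in $L^2(\nu)$. Take $Th=\int_Dh(x)e^{i\langle x,\cdot\rangle}dx$. The Fourier transform of $\nu$ is a positive multiple of $\kappa$, by Riesz's formula \cite[Chapter V, \S1]{Stein} in each block. Thus $T$ is bounded, $T^*T$ is a positive multiple of $S_\kappa$, and $TT^*=f$. Hence $H^{\alpha,\beta}_{2,D}$ has cumulants $\chi_k(S_\kappa)$, in agreement with \cite[Section 2.2]{LMNP}.

\subsection{Averages over one block}

\begin{lemma}\label{lem:block}
Let $U$ be the distance between two independent uniform points of a convex body $\Delta\subset\R^n$. Let $c:[0,\infty)\to(0,1]$ be non-increasing, let $p>0$, and put $\Lambda=\int_{\R^n}c(\|x\|)^p\,dx\in(0,\infty]$. As $\lambda\to\infty$, the following hold.
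\begin{itemize}
\item[(a)] $\lambda^n\,\E[c(\lambda U)^p]\to\Lambda/|\Delta|$. If $\Lambda<\infty$, then also $c(\lambda)^p=o(\lambda^{-n})$.
\item[(b)] If $c(r)\sim Lr^{-\rho}$ with $L,\rho>0$, then there is $M$ such that $c(r)\le Mr^{-\rho}$ for all $r>0$. If moreover $p\rho<n$, then $\E[c(\lambda U)^p]\sim L^p\,\E[U^{-p\rho}]\,\lambda^{-p\rho}$.
\end{itemize}
\end{lemma}

\begin{proof}
The difference of the two points has density $g(z)=|\Delta\cap(\Delta+z)|/|\Delta|^2$. This function is continuous and compactly supported, and $g\le g(0)=1/|\Delta|$. Therefore
\[
\lambda^n\,\E[c(\lambda U)^p]=\int_{\R^n}c(\|x\|)^pg(x/\lambda)\,dx\le\Lambda/|\Delta|,
\]
and Fatou's lemma gives the limit in (a). By monotonicity, $\lambda^nc(\lambda)^p$ is at most a constant times the integral of $c(\|x\|)^p$ over $\{\lambda/2\le\|x\|\le\lambda\}$. This integral tends to $0$ if $\Lambda<\infty$.

In (b), the function $r^\rho c(r)$ is locally bounded and has a finite limit, so it is bounded. The last claim follows by dominated convergence, since $\E[U^{-p\rho}]<\infty$.
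\end{proof}

\section{Proofs}

\subsection{Variance asymptotics}\label{sec:var}

Put $U_i=\|Z_i\|$ and $V_t=c_2(t_2U_2)$. Since $D$ is a product, $U_1$ and $U_2$ are independent, and Lemma \ref{lem:block} applies to each of them.

\begin{lemma}\label{lem:factor}
Suppose that $\psi(\lambda):=\E[c_1(\lambda U_1)^q]\sim b\lambda^{-\gamma}$ as $\lambda\to\infty$, with $b>0$. Then
\[
m_q\sim b\,t_1^{-\gamma}\,\E\big[V_t^{\,q-\gamma/d_1}\big].
\]
\end{lemma}

\begin{proof}
Conditioning on $U_2$ gives
\begin{equation}\label{eq:cond}
m_q=\E\big[V_t^q\,\psi\big(t_1V_t^{1/d_1}\big)\big].
\end{equation}
The argument of $\psi$ is at least $t_1c_2(t_2\diam D_2)^{1/d_1}$. This bound is deterministic and tends to infinity by \eqref{eq:rate}. So $\psi(\lambda)$ may be replaced by $b\lambda^{-\gamma}$ with a uniformly small relative error.
\end{proof}

Combining this with the two parts of Lemma \ref{lem:block}, we obtain
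\begin{align}
m_q&\sim\frac{\|C_1\|_q^q}{|D_1|}\,t_1^{-d_1}\,\E\big[V_t^{q-1}\big]
&&\text{if $C_1\in L^R$ and $q\ge R$,}\label{eq:short}\\
m_R&\sim L_1^R\,\E\big[U_1^{-R\rho_1}\big]\,t_1^{-R\rho_1}\,\E\big[V_t^{R\theta}\big]
&&\text{if $c_1(r)\sim L_1r^{-\rho_1}$ and $R\rho_1<d_1$.}\label{eq:long}
\end{align}
In the second case, the bound $c_1(r)\le Mr^{-\rho_1}$ also gives, for all $t$ and all $z$ with $z_1\ne0$,
\begin{equation}\label{eq:dom}
K_t(z)\le M\,(t_1\|z_1\|)^{-\rho_1}\,c_2(t_2\|z_2\|)^{\theta}.
\end{equation}

\subsection{Proofs of limit theorems}\label{sec:lt}

\subsubsection{Dominating chaos}

\begin{lemma}\label{lem:red}
If $c_1$ and $c_2$ vanish at infinity and $C\notin L^R(\R^d)$, then $m_{R+1}=o(m_R)$. Consequently,
\[
\Var Y(t)\sim R!\,a_R^2\,|W_t|^2m_R
\qquad\text{and}\qquad
\widetilde Y(t)-\sgn(a_R)\,\widetilde{I_R(f_{t,R})}\to0\ \text{ in }L^2 .
\]
\end{lemma}

\begin{proof}
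We have $|W_t|m_q=\int_{\R^d}C^qw_t$, where $w_t(x)=|W_t\cap(W_t+x)|/|W_t|$ lies in $[0,1]$ and tends to $1$ pointwise. By Fatou's lemma, $|W_t|m_R\to\infty$. Let $\varepsilon>0$. If $C(x)>\varepsilon$, then $c_2(\|x_2\|)>\varepsilon$ and $c_1(\varepsilon^{1/d_1}\|x_1\|)>\varepsilon$, so the set $\{C>\varepsilon\}$ is bounded. Now
\[
|W_t|m_{R+1}\le\varepsilon\,|W_t|m_R+|\{C>\varepsilon\}|,
\]
whence $\limsup m_{R+1}/m_R\le\varepsilon$. By \eqref{eq:var}, the chaoses of order $q>R$ then carry a vanishing fraction of the variance, which gives the last two claims.
\end{proof}

\subsubsection{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}

The following criterion uses only stationarity and $0\le C\le1$.

\begin{proposition}\label{prop:clt}
If $K_t(z)^R=o(m_R)$ for almost every $z\in D-D$, then $\widetilde Y(t)\convlaw\mathcal N(0,1)$.
\end{proposition}

\begin{proof}
Put $k_t=K_t/m_R^{1/R}$ and $J_r=\int_{D-D}k_t^r$.

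\emph{Step 1: $J_R$ is bounded, and $J_r\to0$ for $1\le r<R$.}
Cover the bounded set $D+D-D$ by translates $D+b_1,\dots,D+b_n$ of $D$. For $x\in D$ they cover $x+(D-D)$, so
\[
|D|\,J_R\le\sum_{j=1}^n\int_D\int_{D+b_j}k_t(y-x)^R\,dy\,dx\le n\int_{D^2}k_t(y-x)^R\,dy\,dx=n|D|^2 .
\]
The second inequality is Cauchy--Schwarz. Indeed, $k_t^R$ is the covariance function of a stationary field, namely a multiple of $H_R(B_{(t_1x_1,t_2x_2)})$, and the integrals of this field over $D$ and $D+b_j$ have equal variances. For $r<R$ and $M>0$ we now have
\[
J_r\le\int_{D-D}\min(k_t,M)^r+M^{r-R}J_R .
\]
The integral tends to $0$ because $k_t\to0$ almost everywhere. Letting $M\to\infty$ gives $J_r\to0$.

\emph{Step 2: contractions.}
Let $q\ge R$ and $1\le p<q$. Put $r=\min(p,R-1)$ and $s=R-r$, so that $1\le r\le p$ and $1\le s\le q-p$. As $K_t\le1$, lowering the exponents $p$ and $q-p$ in \eqref{eq:contr} to $r$ and $s$ can only increase the integral. Using also $a^rb^s\le a^R+b^R$ for $a,b\ge0$, we get
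\begin{align*}
\frac{|D|^4}{m_R^2}\,\|f_{t,q}\otimes_pf_{t,q}\|^2
&\le\int_{D^4}k_t(x-y)^rk_t(y-z)^s\big[k_t(z-w)^R+k_t(w-x)^R\big]\,dx\,dy\,dz\,dw\\
&\le2|D|\,J_R\,J_r\,J_s\longrightarrow0 .
\end{align*}
Here we integrated first in $w$, then in $x$ and $z$, and last in $y$.

By \eqref{eq:var}, the $q$th kernel of $\widetilde Y(t)$ is $h_{t,q}=\eta_t\,a_q\,m_R^{-1/2}f_{t,q}$ with $\eta_t^2\le1/(R!\,a_R^2)$. So its contractions tend to $0$. Also $q!\|h_{t,q}\|^2\le q!\,a_q^2/(R!\,a_R^2)$, which is summable in $q$. Theorem \ref{thm:fmt} now applies along any sequence $t\to\infty$.
\end{proof}

In the rest of the paper, $z$ is a fixed point with $z_1\neq0$ and $z_2\ne0$, and $v_t=c_2(t_2\|z_2\|)$. Thus
\begin{equation}\label{eq:point}
K_t(z)=v_t\,c_1\big(t_1v_t^{1/d_1}\|z_1\|\big),\qquad\text{and}\qquad t_1v_t^{1/d_1}\to\infty\ \text{ by \eqref{eq:rate}.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}]
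Lemma \ref{lem:block}(a) gives $c_1(\lambda)^R=o(\lambda^{-d_1})$. By \eqref{eq:point},
\[
K_t(z)^R=o\big(t_1^{-d_1}v_t^{R-1}\big).
\]
Since $c_2$ is non-increasing, $\E[V_t^{R-1}]\ge\mathbb P(U_2\le\|z_2\|)\,v_t^{R-1}$, and this probability is a positive constant. So $K_t(z)^R=o(m_R)$ by \eqref{eq:short}, and Proposition \ref{prop:clt} gives the central limit theorem.

For the variance, the bound $m_q\le m_R$ lets us pass to the limit term by term in \eqref{eq:var}. In case (i), \eqref{eq:short} and Lemma \ref{lem:block}(a) for the second block give $|W_t|m_q\to\|C_1\|_q^q\|C_2\|_{q-1}^{q-1}$, which is the claim.

In case (ii), let $c_\infty=\lim_{r\to\infty}c_2(r)$. With the convention $0^0=1$,
\[
\frac{m_q}{m_R}\longrightarrow c_\infty^{\,q-R}\,\frac{\|C_1\|_q^q}{\|C_1\|_R^R}\,.
\]
If $c_\infty>0$, this follows from \eqref{eq:short}, because $V_t\to c_\infty$ almost surely. If $c_\infty=0$, it follows from Lemma \ref{lem:red} and \eqref{eq:LR}. Finally, \eqref{eq:short} with $q=R$ reads
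\[
|W_t|^2m_R\sim|D_1|\,\|C_1\|_R^R\;t_1^{d_1}\int_{(t_2D_2)^2}C_2(x-y)^{R-1}\,dx\,dy .
\]
This proves (ii), with $\ell'=|D_1|\sum_{q\ge R}q!\,a_q^2\,c_\infty^{\,q-R}\|C_1\|_q^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Apply Lemma \ref{lem:block}(a) to $c_2$ with $p=R\theta$. Its first statement and \eqref{eq:long} give
\[
m_R\sim b\,t_1^{-R\rho_1}t_2^{-d_2},\qquad b=L_1^R\,\E\big[U_1^{-R\rho_1}\big]\,\|C_2\|_{R\theta}^{R\theta}\big/|D_2| .
\]
Its second statement and \eqref{eq:dom} give
\[
K_t(z)^R\lesssim t_1^{-R\rho_1}v_t^{R\theta}=o\big(t_1^{-R\rho_1}t_2^{-d_2}\big).
\]
Proposition \ref{prop:clt} yields the central limit theorem. Both $c_1$ and $c_2$ vanish at infinity, and $C\notin L^R$ by \eqref{eq:LR}. So Lemma \ref{lem:red} yields the variance, with $\ell''=R!\,a_R^2\,|D|^2\,b$.
\end{proof}

\begin{remark}[Criticality]
The same lines prove asymptotic normality in the critical cases that \cite{LMNP} leaves aside. If $c_1(r)\sim L_1r^{-d_1/R}$, then $K_t(z)^R\lesssim t_1^{-d_1}v_t^{R-1}$, while $t_1^{d_1}m_R/\E[V_t^{R-1}]\to\infty$ by \eqref{eq:cond} and Lemma \ref{lem:block}(a) with $\Lambda=\infty$. If both factors are asymptotically power-law with $R\rho_1<d_1$ and $R\theta\rho_2=d_2$, then $K_t(z)^R\lesssim t_1^{-R\rho_1}t_2^{-d_2}$, while $t_1^{R\rho_1}t_2^{d_2}m_R\to\infty$ by \eqref{eq:long} and the same lemma. In both cases Proposition \ref{prop:clt} applies.
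\end{remark}

\subsubsection{Proof of Theorem \ref{thm:3}}

\begin{proof}
Put $\kappa(z)=\|z_1\|^{-\rho_1}\|z_2\|^{-\beta}$ and $b_t=L_1L_2^\theta\,t_1^{-\rho_1}t_2^{-\beta}$. The hypotheses on the exponents say that $2\rho_1<d_1$ and $2\beta<d_2$, that is, $\kappa$ is locally square integrable. By \eqref{eq:point},
\[
K_t(z)\sim L_1(t_1\|z_1\|)^{-\rho_1}v_t^\theta\sim b_t\,\kappa(z).
\]
By \eqref{eq:dom} and Lemma \ref{lem:block}(b) for $c_2$, the ratio $K_t/b_t$ is at most a constant times $\kappa$, uniformly in $t$ and $z$. Dominated convergence gives $K_t(x-y)/b_t\to\kappa(x-y)$ in $L^2(D^2)$. Equivalently,
\[
b_t^{-1}S_{K_t}\longrightarrow S_\kappa\qquad\text{in Hilbert--Schmidt norm.}
\]
For $k\ge2$ we have $|\Tr(S_1\cdots S_k)|\le\prod_j\|S_j\|_{\rm HS}$, so $\Tr(S^k)$ is continuous for this norm. Hence the cumulants \eqref{eq:cum} converge: $\chi_k(S_{K_t})\to\chi_k(S_\kappa)$. By Section \ref{sec:ros} and the method of moments,
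\[
\widetilde{I_2(f_{t,2})}\convlaw H^{\rho_1,\beta}_{2,D}.
\]
Lemma \ref{lem:red} applies because $C_1\notin L^2$. It gives the limit of $\widetilde Y(t)$, and also
\[
\Var Y(t)\sim2a_2^2\,|W_t|^2m_2=2a_2^2\,t_1^{2d_1}t_2^{2d_2}\,\|S_{K_t}\|_{\rm HS}^2\sim\ell'''\,t_1^{2d_1-2\rho_1}t_2^{2d_2-2\beta},
\]
with $\ell'''=2a_2^2\,L_1^2L_2^{2\theta}\,\|S_\kappa\|_{\rm HS}^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM83} P.~Breuer and P.~Major. Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.}, 13:425--441, 1983.

\bibitem{DMM} S.~Di Lillo, L.~Maini, and D.~Marinucci. Phase transitions in the fluctuations of functionals of random neural networks. arXiv:2604.19738, 2026.

\bibitem{DM79} R.~L. Dobrushin and P.~Major. Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete}, 50:27--52, 1979.

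\bibitem{Gne02} T.~Gneiting. Nonseparable, stationary covariance functions for space-time data. \emph{J. Amer. Statist. Assoc.}, 97:590--600, 2002.

\bibitem{GT} D.~Gorbachev and S.~Tikhonov. Doubling condition at the origin for non-negative positive definite functions. \emph{Proc. Amer. Math. Soc.}, 147:609--618, 2019.

\bibitem{pdom} N.~Leonenko, L.~Maini, I.~Nourdin, and F.~Pistolato. Limit theorems for $p$-domain functionals of stationary Gaussian fields. arXiv:2402.16701, 2024.

\bibitem{LMNP} N.~Leonenko, L.~Maini, I.~Nourdin, and F.~Pistolato. Limit theorems for anisotropic functionals of stationary Gaussian fields with Gneiting covariance function. arXiv:2603.07188, 2026.

\bibitem{LRM} N.~N. Leonenko and M.~D. Ruiz-Medina. Sojourn functionals for spatiotemporal Gaussian random fields with long memory. \emph{J. Appl. Probab.}, 60:148--165, 2023.

\bibitem{LRMT} N.~N. Leonenko, M.~D. Ruiz-Medina, and M.~S. Taqqu. Rosenblatt distribution subordinated to Gaussian random fields with long-range dependence. \emph{Stoch. Anal. Appl.}, 35:144--177, 2017.

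\bibitem{MN} L.~Maini and I.~Nourdin. Spectral central limit theorem for additive functionals of isotropic and stationary Gaussian fields. \emph{Ann. Probab.}, 52:737--763, 2024.

\bibitem{NP} I.~Nourdin and G.~Peccati. \emph{Normal Approximations with Malliavin Calculus: From Stein's Method to Universality}. Cambridge University Press, 2012.

\bibitem{NPP} I.~Nourdin, G.~Peccati, and M.~Podolskij. Quantitative Breuer--Major theorems. \emph{Stochastic Process. Appl.}, 121:793--812, 2011.

\bibitem{NuP} D.~Nualart and G.~Peccati. Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.}, 33:177--193, 2005.

\bibitem{PT} G.~Peccati and C.~A. Tudor. Gaussian limits for vector-valued multiple stochastic integrals. In \emph{S\'eminaire de Probabilit\'es XXXVIII}, pages 247--262. Springer, 2005.

\bibitem{RM} M.~D. Ruiz-Medina. Noncentral limit results for spatiotemporal random fields on manifolds and beyond. arXiv:2602.11307, 2026.

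\bibitem{Stein} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{Taq75} M.~S. Taqqu. Weak convergence to fractional Brownian motion and to the Rosenblatt process. \emph{Z. Wahrsch. Verw. Gebiete}, 31:287--302, 1975.

\end{thebibliography}
\end{document}
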